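\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\setenumerate{label={\normalfont(\roman*)}, itemsep=0em}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\w}{\rightharpoonup}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\textbf{The Jacobian equation with subcritical Sobolev data}}
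\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ye proved in 1994 that if $f\in W^{m,p}$ is bounded away from zero and $mp>n$, then the Dirichlet problem for $\det \D u=f$ is solved by a homeomorphism which belongs to $W^{m+1,p}$ together with its inverse. We show that this exponent is sharp: for all $n\geq 2$, $m\geq 1$ and $1<p<n/m$, the conclusion fails for a Baire-generic $f$. If in addition $p<n/(n-1)$, there is generically no solution in $W^{m+1,p}$ at all. In particular, in the plane and for every $1<p<2$, a generic datum in $W^{1,p}$ has no solution in $W^{2,p}$, although the linearised problem always has one.
\end{abstract}

\section{Introduction}

Let $n\geq 2$ and let $\Omega\subset\R^n$ be a bounded, connected open set with smooth boundary. A deformation of $\Omega$ which fixes the boundary and changes volumes by a given factor $f$ is a solution of
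\begin{equation}\label{eq:jac}
\begin{cases}
\det\D u=f & \text{a.e.\ in }\Omega,\\
u=\mathrm{id} & \text{on }\p\Omega.
\end{cases}
\end{equation}
We fix a constant $0<c<1$ and impose the usual conditions on the datum:
\begin{equation}\label{eq:data}
\int_\Omega f\dd x=|\Omega|,\qquad f\geq c\quad\text{a.e.\ in }\Omega.
\end{equation}

As the equation is of first order, one hopes to find a solution with one derivative more than $f$. Smooth data were treated by \textsc{Moser} \cite{Moser}, and the gain of a derivative in H\"older spaces is a theorem of \textsc{Dacorogna}--\textsc{Moser} \cite{DM}; a full account is in \cite{CDK}. The Sobolev counterpart is due to \textsc{Ye} \cite{Ye}: if $m\geq1$, $1<p<\infty$ and $mp>n$, then for each $f\in W^{m,p}(\Omega)$ satisfying \eqref{eq:data} there is a homeomorphism $u$ of $\overline\Omega$ which solves \eqref{eq:jac}, with $u,u^{-1}\in W^{m+1,p}(\Omega,\R^n)$.

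The restriction $mp>n$ has no analogue in the linear theory. The problem $\operatorname{div}w=f-1$, $w|_{\p\Omega}=0$, has a solution in $W^{m+1,p}$ for every $1<p<\infty$, for instance by the regularity theory of the Stokes system \cite[Chapter IV]{Galdi}. This leads to the following question, which to our knowledge has remained open since \cite{Ye}.

\begin{question}\label{q:main}
Let $m\geq1$ and $1<p<n/m$, and let $f\in W^{m,p}(\Omega)$ satisfy \eqref{eq:data}.
\begin{enumerate}
\item Does the conclusion of Ye's theorem still hold?
\item Does \eqref{eq:jac} at least have some solution $u\in W^{m+1,p}(\Omega,\R^n)$?
\end{enumerate}
\end{question}

The known non-existence theorems for \eqref{eq:jac} concern classes in which the linear problem is unsolvable as well. \textsc{Burago}--\textsc{Kleiner} \cite{BK} and \textsc{McMullen} \cite{McM} showed that a bounded datum, and even a continuous one, need not have a bi-Lipschitz solution; weaker solutions for such data had been constructed by \textsc{Rivi\`ere}--\textsc{Ye} \cite{RY}. For $m=0$, \textsc{Guerra}--\textsc{Koch}--\textsc{Lindberg} \cite{GKL} proved that, on uniformly convex domains, a generic $f\in L^p$ has no solution in $W^{1,q}$ with $q>p$ and $q\geq n$. In Question \ref{q:main}, by contrast, any obstruction has to be nonlinear.

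Such an obstruction exists, and it affects most data. Consider the complete metric space
$$X\equiv\{f\in W^{m,p}(\Omega): f\text{ satisfies \eqref{eq:data}}\}.$$

\begin{mainthm}
Let $n\geq2$, $m\geq1$ and $1<p<n/m$. The following holds for a Baire-generic $f\in X$.
\begin{enumerate}
\item No homeomorphism $u$ of $\overline\Omega$ with $u\in W^{1,1}$ and $u^{-1}\in W^{m+1,p}$ solves \eqref{eq:jac}.
\item If $p<\frac n{n-1}$, then \eqref{eq:jac} has no solution $u\in W^{m+1,p}(\Omega,\R^n)$.
\end{enumerate}
\end{mainthm}

Thus Question \ref{q:main}(i) has a negative answer for all the exponents in question, and the threshold $n/m$ in Ye's theorem cannot be lowered. The extra condition in (ii) is automatic when $m=n-1$. Hence Question \ref{q:main}(ii) is answered completely in the plane, and in three dimensions for $m=2$.

The proof has two independent halves. Suppose that all data in some ball of $X$ have solutions of bounded $W^{m+1,p}$-norm. We first add to the datum a fine lattice of small, well-separated bumps. Responding to such a bump is expensive wherever $\D u$ is far from conformal, whatever its principal directions may be. We obtain, for every probability density $w$, a solution with
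\begin{equation}\label{eq:intro}
\int_\Omega\frac{|\D u|^{s}}{f}\,w\dd x\leq C,\qquad s\equiv n-(n-1)p,
\end{equation}
where $C$ does not depend on $w$. For $s>0$ this is a weak substitute for a Lipschitz bound. We then construct data which violate it. The difficulty is that $s<1$, so a solution could satisfy \eqref{eq:intro} by confining all its stretching to a very small set. We exclude this by a construction at the boundary when $m=n-1$, and by one along a Cantor set of lines when $m\leq n-2$. For the inverse map the analogue of \eqref{eq:intro} has exponent $(m+1)p>1$, and the Sobolev inequality suffices.

The reduction to uniform bounds by Baire category, and the volume count in a boundary layer used in Proposition \ref{prop:boundary}, are adapted from \cite{GKL}. Restoring the datum on thin sets along which the stretching persists, as in Proposition \ref{prop:lines}, is a device from \cite{BK,McM}.

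Three cases are not settled here.

\begin{question}
Does Ye's theorem hold on the critical line $mp=n$? Does it hold for $mp<n$ if $f$ is also bounded from above? What is the answer to Question \ref{q:main}(ii) when $m\leq n-2$ and $\frac n{n-1}\leq p<\frac nm$?
\end{question}

\section{Notation and preliminary results}

From now on $m\geq1$ and $1<p<n/m$ are fixed, so that $m\leq n-1$. Vectors, matrices and tensors carry the Euclidean norm, and $\|f\|_{m,p}\equiv\sum_{j\leq m}\|\D^jf\|_{L^p}$. We write $B_r$ for the ball of radius $r$ about the origin, $B_X(f,\e)$ for an open ball of $X$, and $\fint$ for an average. For vectors $a,b$ and a vector field $\beta$ we set $(a\wedge b)_{ij}=a_ib_j-a_jb_i$ and $(\curl\beta)_{ij}=\p_i\beta_j-\p_j\beta_i$. The exponent $s$ is always that of \eqref{eq:intro}; note that $0<s<1$ when $p<\frac n{n-1}$.

\subsection{Maps with positive Jacobian}

The next two lemmas are classical, see \cite{Ball,Hajlasz}.

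\begin{lemma}\label{lemma:positive}
Let $q>n$ and let $u\in W^{1,q}(\Omega,\R^n)$ be a continuous solution of \eqref{eq:jac}, \eqref{eq:data}. Then:
\begin{enumerate}
\item $\int_{u^{-1}(N)}f\dd x\leq|N|$ for every Borel set $N\subset\R^n$;
\item if $G\Subset\Omega$ is open, then $u(G)$ lies in the convex hull of $u(\p G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\varphi\in C_c^\infty(\R^n)$, choose a smooth $\Psi$ with $\p_1\Psi=\varphi$. Then $\varphi(u)f$ is the Jacobian of $(\Psi(u),u_2,\dots,u_n)$, and its integral depends only on the boundary values of $u$. Hence $\int_\Omega\varphi(u)f\dd x=\int_\Omega\varphi\dd y$, which gives (i).

For (ii), after rotating the target it is enough to show that $u_1\leq a$ in $G$ whenever $a>\max_{\p G}u_1$. The first component of $((u_1-a)^+,u_2,\dots,u_n)$ has compact support in $G$, so the Jacobian of this map has integral zero over $G$. That integral is $\int_{G\cap\{u_1>a\}}f\dd x$, and so the open set $G\cap\{u_1>a\}$ is empty.
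\end{proof}

\begin{lemma}\label{lemma:inverse}
Let $u$ be a homeomorphism of $\overline\Omega$ solving \eqref{eq:jac}, \eqref{eq:data}, and suppose that $u$ and $v=u^{-1}$ are in $W^{1,1}$. Then
\begin{equation}\label{eq:inv}
|v^{-1}(E)|=\int_{E\cap\Omega}f\dd x\ \text{ for all Borel sets }E,\qquad f(v)\det\D v=1\ \text{ a.e.\ in }\Omega.
\end{equation}
\end{lemma}

\begin{proof}
There is a Borel set $\Omega'\subset\Omega$ of full measure which is a countable union of sets on which $u$ is Lipschitz. By the area formula, $|u(E\cap\Omega')|=\int_{E\cap\Omega}f\dd x$. Taking $E=\Omega$ shows that $u(\Omega')$ has full measure, and the first identity follows. In particular $u$ and $v$ preserve null sets. As $v$ is also Lipschitz on each of countably many sets which cover almost all of $\Omega$, the chain rule gives $\D u(v)\D v=\mathrm{Id}$ a.e.
\end{proof}

\subsection{Differentiation and two-scale limits}

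We shall differentiate \eqref{eq:jac} and \eqref{eq:inv} although the resulting products need not be integrable. This is legitimate pointwise. Indeed, let $u\in W^{m+1,p}$, $j\leq m$, and suppose that $F(x,u,\dots,\D^ju)=0$ a.e.\ for a smooth function $F$. The arguments of $F$ are absolutely continuous on almost every line parallel to a coordinate axis, so the formally differentiated identity also holds a.e.

We also need the basic compactness theorem for two-scale convergence, due to \textsc{Nguetseng} \cite{Nguetseng} and \textsc{Allaire} \cite{Allaire}; see \cite{LNW} for general $1<p<\infty$.

\begin{thm}\label{thm:twoscale}
Let $P$ be a cube and let $g_\lambda\w0$ in $W^{1,p}(\Omega)$ along a sequence $\lambda\to\infty$. There are a subsequence and $W\in L^p(\Omega;W^{1,p}_{\mathrm{per}}(P))$ such that, for every continuous $P$-periodic function $\psi$,
$$\psi(\lambda x)\D g_\lambda(x)\w\fint_P\psi(y)\D_yW(x,y)\dd y\quad\text{in }L^p(\Omega).$$
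Moreover, $\int_\Omega\fint_P|\D_yW|^p\dd y\dd x\leq\sup_\lambda\|\D g_\lambda\|_{L^p}^p$.
\end{thm}

\subsection{The space of data}

For $k\in\N$ we define
\begin{align*}
Y_k&\equiv\{f\in X:\text{\eqref{eq:jac} holds for some }u\text{ with }\|u\|_{m+1,p}\leq k\},\\
Z_k&\equiv\{f\in X:\text{\eqref{eq:inv} holds for some }v\colon\Omega\to\R^n\text{ with }\|v\|_{m+1,p}\leq k\}.
\end{align*}
We say that maps $u_j$ \emph{converge well} to $u$ if $u_j\w u$ in $W^{m+1,p}$ and $\D^lu_j\to\D^lu$ both in $L^p$ and a.e., for $0\leq l\leq m$. By Rellich's theorem, every bounded sequence in $W^{m+1,p}$ has a subsequence which converges well.

\begin{lemma}\label{lemma:closed}
Let $f_j\to f$ in $L^1(\Omega)$, where $f_j,f\in X$. If solutions of \eqref{eq:jac}, or of \eqref{eq:inv}, with data $f_j$ converge well, then their limit solves the same problem with datum $f$. In particular, $Y_k$ and $Z_k$ are closed in $X$.
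\end{lemma}

\begin{proof}
Only the second identity in \eqref{eq:inv} needs an argument. Let $v_j$ converge well to $v$ and let $g\in C_c(\R^n)$. By the first identity,
$$\int_\Omega|\det\D v_j-g(v_j)|\dd y=\int_\Omega|1-gf_j|\dd x,\qquad \int_\Omega\Big|\frac1{f(v)}-g(v)\Big|\dd y=\int_\Omega|1-gf|\dd x.$$
Fatou's lemma now gives $\|\det\D v-1/f(v)\|_{L^1}\leq2\|1-gf\|_{L^1}$. The right-hand side can be made arbitrarily small, since $C_c$ is dense in $L^1(f\dd x)$.
\end{proof}

A datum $f\in X$ will be called \emph{regular} if $f\in C^\infty(\overline\Omega)$ and $\min f>c$. Regular data are dense in $X$. To see this, approximate $f-c$ by non-negative functions $g\in C^\infty(\overline\Omega)$, using a partition of unity, translations and mollification. Then take $c+a(g+\delta)$, where $\delta>0$ is small and $a$, which is close to 1, restores the integral.

Given a regular datum $f_0$ and $0\leq b\in C_c^\infty(\Omega)$, we write
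$$f_0[b]\equiv f_0+b-\fint_\Omega b\dd x.$$
For each $\e>0$ there is $\e_0=\e_0(f_0,\e)>0$ such that, whenever $\|b\|_{m,p}\leq\e_0$,
\begin{equation}\label{eq:perturb}
f_0[b]\text{ is regular},\qquad f_0[b]\in B_X(f_0,\e),\qquad b\leq f_0[b]\leq f_0+b.
\end{equation}

\section{Oscillating data and weighted gradient bounds}

The aim of this section is to show that data in the interior of $Y_k$ or $Z_k$ have solutions which obey weighted gradient estimates, uniformly in the weight.

We start with the linearised equation. Fix $h\in C_c^\infty(B_1)$ with $\int h\neq0$ and $\|\D^mh\|_{L^p}=1$. If a matrix $A$ has singular values $\sigma_1\geq\dots\geq\sigma_n>0$, we put $H(A)\equiv\sigma_1/\sigma_n$.

\begin{lemma}\label{lemma:linear}
Let $\det A>0$, $a\in\R$ and $B=B_{2\sqrt nH(A)}$. Suppose that, for each multi-index with $|\alpha|=m$, the map $W_\alpha\in W^{1,p}(B,\R^n)$ satisfies $\cof A:\D W_\alpha=a\,\p^\alpha h$. Then
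$$|a|^p\frac{|A|^s}{\det A}\leq C\sum_{|\alpha|=m}\int_B|\D W_\alpha|^p\dd y,$$
where $C$ depends only on $n,m,p$ and $h$.
\end{lemma}

\begin{proof}
Choose orthonormal bases $(\xi_i)$ and $(\xi_i')$ with $A\xi_i=\sigma_i\xi_i'$, and use the coordinates $z_i=\xi_i\cdot y$. Set $W=\sum_\alpha\frac{m!}{\alpha!}\xi_1^\alpha W_\alpha$ and $W^i=\xi_i'\cdot W$. The hypothesis gives
\begin{equation}\label{eq:diagonal}
\det A\sum_{i=1}^n\sigma_i^{-1}\p_{z_i}W^i=a\,\p_{z_1}^mh.
\end{equation}
Take $\eta\in C_c^\infty(-2,2)$ with $\eta=1$ on $[-1,1]$ and let
$$\psi(z)\equiv z_1^{m+1}\prod_{i=1}^n\eta\Big(\frac{\sigma_i}{\sigma_1}z_i\Big).$$
Then $\psi=z_1^{m+1}$ on $B_1$ and $|\p_{z_i}\psi|\leq C\sigma_i/\sigma_1$. The support of $\psi$ lies in $B$ and has measure at most $4^n\sigma_1^n/\det A$. We test \eqref{eq:diagonal} with $\p_{z_1}\psi$. Two integrations by parts show that $\int\p_{z_i}W^i\,\p_{z_1}\psi=\int\p_{z_1}W^i\,\p_{z_i}\psi$, and therefore
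$$(m+1)!\,\Big|a\int h\Big|=\det A\,\Big|\sum_{i=1}^n\sigma_i^{-1}\int\p_{z_1}W^i\,\p_{z_i}\psi\Big|\leq C\,\frac{\det A}{\sigma_1}\Big(\frac{\sigma_1^n}{\det A}\Big)^{1-\frac1p}\|\D W\|_{L^p(B)}.$$
Raise this to the power $p$. The factor in front of the norm becomes $C\sigma_1^{-s}\det A$, and $\sigma_1$ is comparable to $|A|$.
\end{proof}

\begin{prop}\label{prop:weighted}
Let $f$ be a regular datum with $B_X(f,\e)\subset Y_k$, and let $w$ be a probability density on $\Omega$. Then \eqref{eq:jac} has a solution $u$ such that
$$\|u\|_{m+1,p}\leq k\qquad\text{and}\qquad\int_\Omega\frac{|\D u|^s}{f}\,w\dd x\leq C_*\Big(\frac k\e\Big)^p,$$
where $C_*=C_*(n,m,p)$.
\end{prop}

\begin{proof}
Let $R>2$ and $P=(-R/2,R/2)^n$. Denote by $h_R$ the $P$-periodic function which equals $R^{n/p}h$ on $P$, so that $\fint_P|\D^mh_R|^p=1$. For $\chi\in C_c^\infty(\Omega)$ with $\|\chi\|_{L^p}\leq1$, consider
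$$f_\lambda(x)\equiv f(x)+\frac\e2\lambda^{-m}\chi(x)h_R(\lambda x)-c_\lambda,$$
where the constant $c_\lambda=O(\lambda^{-m})$ restores the integral. As $\lambda\to\infty$ we have $f_\lambda\to f$ in $C^{m-1}(\overline\Omega)$ and $\|f_\lambda-f\|_{m,p}\to\frac\e2\|\chi\|_{L^p}$. So for large $\lambda$ the datum $f_\lambda$ is in $B_X(f,\e)$ and has a solution $u_\lambda$ of norm at most $k$. A subsequence converges well to a map $u$, which solves \eqref{eq:jac} with datum $f$ by Lemma \ref{lemma:closed}.

Let $|\alpha|=m$. The expression $\p^\alpha\det\D u$ is the sum of $\cof\D u:\D\p^\alpha u$ and a polynomial in $\D u,\dots,\D^mu$. Differentiating the equations for $u_\lambda$ and $u$ and subtracting, we find
\begin{equation}\label{eq:difference}
\cof\D u_\lambda:\D\p^\alpha(u_\lambda-u)=\frac\e2\chi(x)(\p^\alpha h_R)(\lambda x)+e_\lambda,\qquad e_\lambda\to0\text{ a.e.}
\end{equation}
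Apply Theorem \ref{thm:twoscale} to $\p^\alpha(u_\lambda-u)$, obtaining maps $W_\alpha$ with $\int_\Omega\fint_P|\D_yW_\alpha|^p\leq(2k)^p$. By Egorov's theorem, outside a set of arbitrarily small measure $\D u$ is bounded and both $\D u_\lambda$ and $e_\lambda$ converge uniformly. There we may multiply \eqref{eq:difference} by $\psi(\lambda x)$ and pass to the weak limit. Letting $\psi$ run through a countable dense set of continuous periodic functions, we conclude that for a.e.\ $x\in\Omega$
$$\cof\D u(x):\D_yW_\alpha(x,\cdot)=\frac\e2\chi(x)R^{n/p}\,\p^\alpha h\quad\text{in }P.$$
Lemma \ref{lemma:linear} applies at those points where $4\sqrt nH(\D u(x))\leq R$. Dividing its conclusion by $|P|=R^n$ and integrating in $x$ gives
\begin{equation}\label{eq:truncated}
\int_{\{4\sqrt nH(\D u)\leq R\}}\frac{|\D u|^s}{f}|\chi|^p\dd x\leq C_*\Big(\frac k\e\Big)^p.
\end{equation}

The solution in \eqref{eq:truncated} depends on $R$ and $\chi$. Take $R_j\to\infty$ and admissible $\chi_j$ with $\chi_j\to w^{1/p}$ a.e. A subsequence of the corresponding solutions converges well to a solution $u$ of norm at most $k$. Since $H(\D u)<\infty$ a.e., Fatou's lemma finishes the proof.
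\end{proof}

For the inverse map a single wave can take the place of the lattice of bumps. We use a div-curl argument in the manner of \textsc{Murat} and \textsc{Tartar} \cite{Tartar}.

\begin{prop}\label{prop:weightedinv}
Let $f$ be a regular datum with $B_X(f,\e)\subset Z_k$. Let $\chi\in C_c^\infty(\Omega)$ and $\Phi\in C_c^\infty(\R^n)$ satisfy $\|\chi\|_{L^p}\leq1$ and $|\nabla\Phi|=1$ on $\supp\chi$. Then \eqref{eq:inv} has a solution $v\in W^{m+1,p}$ with
$$\int_\Omega\Big|\frac{\chi(v)}{f(v)}\Big|^p\,|\nabla(\Phi\circ v)|^{(m+1)p}\dd y\leq\Big(\frac{8k}\e\Big)^p.$$
\end{prop}

\begin{proof}
This time we set
$$f_\lambda\equiv f+\frac\e2\lambda^{-m}\chi\sin\Big(\lambda\Phi-\frac{m\pi}2\Big)-c_\lambda,$$
with $c_\lambda$ again restoring the integral. Then $f_\lambda\to f$ in $C^{m-1}(\overline\Omega)$ and $\limsup\|f_\lambda-f\|_{m,p}\leq\e/2$. For $|\alpha|=m$ we have, uniformly in $\overline\Omega$,
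$$\p^\alpha\frac1{f_\lambda}=\p^\alpha\frac1f-\frac\e2\frac\chi{f^2}(\nabla\Phi)^\alpha\sin(\lambda\Phi)+O(\lambda^{-1}).$$
For large $\lambda$, let $v_\lambda$ solve \eqref{eq:inv} with datum $f_\lambda$ and have norm at most $k$. Along a subsequence, $v_\lambda$ converges well to a solution $v$ with datum $f$. Write
$$\phi_\lambda\equiv\Phi\circ v_\lambda,\qquad\phi\equiv\Phi\circ v,\qquad S_\lambda\equiv\sin(\lambda\phi_\lambda).$$
We may assume that $S_\lambda^2$ converges weakly-$*$ in $L^\infty$ and that
$$S_\lambda\,\D^{m+1}(v_\lambda-v)\w T\quad\text{in }L^p,\qquad\|T\|_{L^p}\leq2k.$$
The fields $(1-2S_\lambda^2)\nabla\phi_\lambda=\frac1{2\lambda}\nabla\sin(2\lambda\phi_\lambda)$ tend to zero as distributions, while $\nabla\phi_\lambda\to\nabla\phi$ in $L^1$. Hence the weak limit of $S_\lambda^2$ equals $\frac12$ a.e.\ on $G\equiv\{\nabla\phi\neq0\}$.

We claim that there is a vector field $z$ such that
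\begin{equation}\label{eq:rankone}
T=z\otimes(\nabla\phi)^{\otimes(m+1)}\quad\text{a.e.\ in }G.
\end{equation}
Let $F_\lambda$ be any component of $\D^m(v_\lambda-v)$, let $\vartheta\in C_c^\infty(\R^{n\times n})$, and put $\beta_\lambda\equiv\vartheta(\D v_\lambda)S_\lambda\nabla\phi_\lambda$. These fields belong to $W^{1,p}$ and are uniformly bounded. Furthermore $\curl\beta_\lambda=S_\lambda\nabla[\vartheta(\D v_\lambda)]\wedge\nabla\phi_\lambda$ is bounded in $L^p$. Since $F_\lambda\to0$ a.e., the right-hand side of
$$(S_\lambda\nabla F_\lambda)\wedge\frac{\vartheta(\D v_\lambda)\nabla\phi_\lambda}{1+F_\lambda^2}=\curl(\beta_\lambda\arctan F_\lambda)-(\arctan F_\lambda)\curl\beta_\lambda$$
tends to zero as a distribution. On the left, the second factor converges boundedly and a.e.\ to $\vartheta(\D v)\nabla\phi$. As $\vartheta$ is arbitrary, the weak limit of $S_\lambda\nabla F_\lambda$ is parallel to $\nabla\phi$ a.e.\ in $G$. Thus the symmetric multilinear map $T$ vanishes as soon as one of its arguments is orthogonal to $\nabla\phi$, which is \eqref{eq:rankone}.

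Now apply $\p^\alpha$, $|\alpha|=m$, to the equations $\det\D v_\lambda=1/f_\lambda(v_\lambda)$ and $\det\D v=1/f(v)$, and subtract:
$$\cof\D v_\lambda:\D\p^\alpha(v_\lambda-v)=-\frac\e2\frac{\chi(v)}{f(v)^2}(\nabla\phi)^\alpha S_\lambda+e_\lambda,\qquad e_\lambda\to0\text{ a.e.}$$
Multiply by $S_\lambda$ and pass to the limit, using Egorov's theorem as before. In view of \eqref{eq:rankone}, both sides of the limit contain the factor $(\nabla\phi)^\alpha$, and at each point of $G$ this factor is non-zero for some $\alpha$. Therefore
$$z\cdot(\cof\D v)\nabla\phi=-\frac\e4\frac{\chi(v)}{f(v)^2}\quad\text{a.e.\ in }G.$$
But $(\cof\D v)\nabla\phi=(\cof\D v)(\D v)^{\mathsf T}\nabla\Phi(v)=\nabla\Phi(v)/f(v)$. It follows that $|z|\geq\frac\e4|\chi(v)|/f(v)$ a.e.\ in $G$. Since $|T|=|z||\nabla\phi|^{m+1}$ there, the bound on $T$ gives the result.
\end{proof}

\section{Non-existence of regular solutions}

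We now construct data for which the bounds of the previous section are impossible. For Proposition \ref{prop:weighted} we have to force $\D u$ to be large on a set where $f$ is of moderate size, and the way to do so depends on $m$.

When $m=n-1$ we place a row of tall peaks next to the boundary. For lack of room, a solution has to draw them out into long needles, and it drags the surrounding material along.

\begin{prop}\label{prop:boundary}
Let $m=n-1$. Let $f_0$ be a regular datum and let $\e,k,K>0$. There are a regular datum $f\in B_X(f_0,\e)$ and a probability density $w$, with $f\leq f_0$ on $\{w>0\}$, such that
\begin{equation}\label{eq:large}
\int_\Omega|\D u|^s\,w\dd x>K\quad\text{for every solution of \eqref{eq:jac} with }\|u\|_{m+1,p}\leq k.
\end{equation}
\end{prop}

\begin{proof}
Here $1<p<\frac n{n-1}$, and $W^{m+1,p}=W^{n,p}$ embeds into $W^{1,q}$ for some $q>n$. In particular it embeds compactly into the continuous functions, and Lemma \ref{lemma:positive} is available.

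After a rigid motion, $\Omega$ coincides near the origin with $\{x_n>\gamma(x')\}$, where $\gamma$ is smooth and $\gamma(0)=0$. The map $\Theta(x)\equiv(x',x_n+\gamma(x'))$ preserves volume. It sends a small cube $(0,r_0)^n$ into $\Omega$ and its bottom face into $\p\Omega$. Let
$$Q\equiv(0,1)^n,\qquad Q'\equiv(\tfrac13,\tfrac23)^n,$$
and fix $0\leq\theta\in C_c^\infty(Q')$ with $\int\theta=1$. For a large integer $M$, and a number $\delta>0$ to be fixed presently, define $t>0$ by
\begin{equation}\label{eq:t}
M^{p+n-1}\,t^{\,n-mp}=\delta^p.
\end{equation}
Then $Mt\to0$ as $M\to\infty$. In this proof constants do not depend on $M$.

For $j\in J\equiv\{0,\dots,M-1\}^{n-1}\times\{0\}$ put $\Theta_j(z)\equiv\Theta(t(j+z))$. Let $b$ equal $M\theta\circ\Theta_j^{-1}$ on each of the disjoint cells $\Theta_j(Q)$, and zero elsewhere. By \eqref{eq:t}, for large $M$ we have $\|b\|_{m,p}\leq C\delta$ with $C$ independent of $\delta$. We can therefore fix $\delta$ so that \eqref{eq:perturb} holds for all large $M$. Take $f\equiv f_0[b]$ and let $w$ be the uniform probability density on $\bigcup_j\Theta_j(Q\setminus Q')$, where $b$ vanishes.

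Suppose that for every large $M$ there is a solution $u$ violating \eqref{eq:large}. Consider the rescaled displacements
$$U_j\equiv\frac{u\circ\Theta_j-\Theta_j}{Mt}\colon\ \overline Q\to\R^n,$$
which vanish on the bottom face of $Q$. The map $u\circ\Theta-\Theta$ is bounded in $W^{m+1,p}((0,r_0)^n)$, and $|\D U_j|\leq CM^{-1}(1+|\D u|\circ\Theta_j)$. Hence
\begin{equation}\label{eq:means}
\begin{split}
\frac1{\#J}\sum_{j\in J}\int_Q|\D^{m+1}U_j|^p\dd z&\leq CM^{1-n-p}\,t^{\,mp-n}=C\delta^{-p},\\
\frac1{\#J}\sum_{j\in J}\int_{Q\setminus Q'}|\D U_j|^s\dd z&\leq C(1+K)M^{-s}.
\end{split}
\end{equation}

Next we count volumes. Let $\Gamma\equiv\Theta([0,Mt]^{n-1}\times\{0\})$. For $0<\kappa\leq1$, the set $N$ of points within distance $2\kappa Mt$ of $\Gamma$ has measure at most $C_1\kappa(Mt)^n$, with $C_1$ independent of $\kappa$. Fix $\kappa$ so that $C_1\kappa\leq\frac12$, and let $M\geq1/\kappa$. If $\sup_Q|U_j|\leq\kappa$, then $u$ maps the cell $\Theta_j(Q)$ into $N$. Since $f\geq b$, the integral of $f$ over each cell is at least $Mt^n$. By Lemma \ref{lemma:positive}(i), there are at most $\frac12M^{n-1}=\frac12\#J$ such indices.

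Together with \eqref{eq:means} and Chebyshev's inequality, this provides for each large $M$ an index $j$ such that $V_M\equiv U_j$ satisfies
\begin{equation}\label{eq:goodcell}
\sup_Q|V_M|>\kappa,\qquad\int_Q|\D^{m+1}V_M|^p\dd z\leq C,\qquad\int_{Q\setminus Q'}|\D V_M|^s\dd z\leq CM^{-s}.
\end{equation}
This sequence is bounded in $W^{m+1,p}(Q)$. Indeed, by the Poincar\'e inequality there are polynomials $P_M$ of degree at most $m$ such that $V_M-P_M$ is bounded in $W^{m+1,p}(Q)$, and hence uniformly. Then $\int_{Q\setminus Q'}|\D P_M|^s$ is bounded, and so are the coefficients of $\D P_M$. The constant terms are bounded because $V_M(0)=0$.

A subsequence of $V_M$ thus converges well, and uniformly on $\overline Q$, to a map $V$. By \eqref{eq:goodcell}, $\D V=0$ on the connected open set $Q\setminus\overline{Q'}$. As $V$ vanishes on the bottom face, $V=0$ on $\overline Q\setminus Q'$. Finally, the cells have diameter at most $Ct$, so Lemma \ref{lemma:positive}(ii) with $G=\Theta_j(Q')$ yields
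$$\sup_{Q'}|V_M|\leq\sup_{\p Q'}|V_M|+\frac CM.$$
Therefore $V=0$ on all of $Q$, which contradicts the first inequality in \eqref{eq:goodcell}.
\end{proof}

When $mp<n-1$ there are sets of dimension $n-mp$ which are unions of parallel lines. Functions in $W^{m,p}$ have no trace on them, so the datum can be altered there at almost no cost. The derivative of a $W^{m+1,p}$ map \emph{along} the lines cannot be altered in this way, provided that $p\leq2$. This is the content of the next lemma, a relative of the trace theorems of \textsc{Jonsson}--\textsc{Wallin} \cite{JW}. We write $\mathbb E_\tau$ for the operator which replaces a function by its averages over the cubes $\tau(j+[0,1)^n)$, $j\in\Z^n$.

\begin{lemma}\label{lemma:trace}
Let $p\leq2$ and $0<\tau\leq1$. Let $\omega\geq0$ be a smooth $\tau\Z^n$-periodic function with mean $1$ which is independent of $x_i$ and satisfies
\begin{equation}\label{eq:growth}
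\int_{B(x,\rho)}\omega\dd y\leq C_0\,\tau^{mp}\rho^{\,n-mp}\qquad\text{for }x\in\R^n,\ 0<\rho\leq\tau.
\end{equation}
Then every $u\in W^{m+1,p}(\R^n)$ satisfies
$$\int_{\R^n}|\p_iu-\mathbb E_\tau\p_iu|^p\,\omega\dd x\leq C\tau^p\|u\|_{m+1,p}^p,\qquad C=C(n,m,p,C_0).$$
\end{lemma}

\begin{proof}
Choose $\eta\in C_c^\infty(B_1)$ such that $\eta*P=P$ for all polynomials $P$ of degree at most $m$. Let $\tau_j\equiv2^{-j}\tau$. For $j\geq0$ let $u_j$ be the convolution of $u$ with $\tau_j^{-n}\eta(\cdot/\tau_j)$, and let $F_j\equiv u_{j+1}-u_j$. The Poincar\'e inequality gives
\begin{equation}\label{eq:pieces}
\tau_j^{-1}|F_j(x)|+\tau_j|\p_i^2F_j(x)|\leq C\tau_j^m\,g_j(x),\qquad g_j(x)\equiv\fint_{B(x,\tau_j)}|\D^{m+1}u|\dd y.
\end{equation}

We first work on a single line parallel to $e_i$, with $\|\cdot\|$ denoting the $L^p$-norm on that line. Put $a_j\equiv\tau_j^{-1}\|F_j\|+\tau_j\|\p_i^2F_j\|$. If $\Delta_l$, $l\in\Z$, is the one-dimensional Littlewood--Paley projection to frequencies of size $\tau_l^{-1}$, then $\|\Delta_l\p_iF_j\|\leq C2^{-|l-j|}a_j$. The Littlewood--Paley inequality, the assumption $p\leq2$ and Young's inequality for sequences give, for finite sums over $j$,
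$$\Big\|\sum_j\p_iF_j\Big\|^p\leq C\sum_l\Big\|\sum_j\Delta_l\p_iF_j\Big\|^p\leq C\sum_ja_j^p.$$
The weight $\omega$ is bounded, and constant on each such line. Integrating over all the lines and using \eqref{eq:pieces}, we get
\begin{equation}\label{eq:carleson}
\int_{\R^n}|\p_iu-\p_iu_0|^p\,\omega\dd x\leq C\sum_{j\geq0}\tau_j^{mp}\int_{\R^n}g_j^p\,\omega\dd x.
\end{equation}

The measure $\sum_{j\geq0}\tau_j^{mp}\,\omega\dd x\otimes\delta_{\tau_j}$ on $\R^n\times(0,\infty)$ gives mass at most $C\tau^{mp}\rho^n$ to every box $B(x,\rho)\times(0,\rho]$. This follows from \eqref{eq:growth} if $\rho\leq\tau$ and from periodicity otherwise. By Carleson's embedding theorem and the maximal inequality \cite[Chapter II, \S2]{Stein}, the right-hand side of \eqref{eq:carleson} is at most $C\tau^{mp}\|\D^{m+1}u\|_{L^p}^p$.

Lastly, on each cube $Q$ of the grid we have $\int_Q\omega=\tau^n$ and, again by the Poincar\'e inequality,
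$$\sup_Q|\p_iu_0-\mathbb E_\tau\p_iu|^p\leq C\tau^{p-n}\int_{3Q}|\D^2u|^p\dd x.$$
Summing over the cubes completes the proof.
\end{proof}

\begin{prop}\label{prop:lines}
The conclusion of Proposition \ref{prop:boundary} also holds if $m\leq n-2$ and $p<\frac n{n-1}$.
\end{prop}

\begin{proof}
The assumptions imply that $p<2$ and $mp<\frac{n(n-2)}{n-1}<n-1$. Choose $M$ so large that
\begin{equation}\label{eq:M}
\frac{M^{s/n}}{2n}-1>K.
\end{equation}
We may assume that $0\in\Omega$. Let $Q\equiv(0,r)^n$, let $2Q$ be the concentric cube of twice the side, and take $0\leq b\in C_c^\infty(2Q)$ with $b=M$ on $Q$ and $\|b\|_{m,p}\leq CMr^{n/p-m}$. Fix $r\leq1$ so small that $2Q\Subset\Omega$ and $\|b\|_{m,p}\leq\e_0/2$, with $\e_0$ as in \eqref{eq:perturb}.

\textbf{Step 1: the lines.} Let $d\equiv n-1-mp\in(0,n-1)$. Take a compact set $E\subset(0,1)^{n-1}$ carrying a probability measure $\nu$ such that $\nu(B(x,\rho))$ is comparable to $\rho^d$ for $x\in E$ and $\rho\leq1$. A product of self-similar Cantor sets will do. Let $\tau=r/N$, with $N\in\N$, and define
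$$L_i\equiv\{x\in\R^n:\hat x_i\in\tau(E+\Z^{n-1})\},\qquad i=1,\dots,n,$$
where $\hat x_i$ is $x$ with the $i$-th coordinate removed. Let $\mu_i$ be the product of the Lebesgue measure in $x_i$ with the periodised and rescaled copy of $\nu$, normalised so that each cube of the grid has mass $\tau^n$. Then $\mu_i$ is supported on $L_i$, and $\mu_i(B(x,\rho))\leq C\tau^{mp}\rho^{n-mp}$ for $\rho\leq\tau$.

Let $\omega_i$ be a standard mollification of $\mu_i$, at a scale $\sigma>0$ to be chosen last. It satisfies the hypotheses of Lemma \ref{lemma:trace} with $C_0$ independent of $\tau$ and $\sigma$, and so does the constant weight $1$. Suppose that $\|u\|_{m+1,p}\leq k$. We extend $u$ to $\R^n$, apply the lemma with both weights and use H\"older's inequality:
$$\fint_Q|\p_iu-\mathbb E_\tau\p_iu|^s\,(\omega_i+1)\dd x\leq C\big(\tau k\,r^{-n/p}\big)^s.$$
Fix $N$ so that the right-hand side is at most $1$. Because $s<1$, the function $|\cdot|^s$ is subadditive. Moreover, $|\mathbb E_\tau\p_iu|^s$ has the same integral over $Q$ against both weights. Consequently
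\begin{equation}\label{eq:persist}
\fint_Q|\p_iu|^s\,\omega_i\dd x\geq\fint_Q|\p_iu|^s\dd x-1\qquad\text{for all }i\text{ and all }\sigma>0.
\end{equation}

\textbf{Step 2: restoring the datum.} The $\rho$-neighbourhood $N_\rho$ of $L\equiv\overline{2Q}\cap\bigcup_iL_i$ has measure at most $C\rho^{mp}$ for $\rho\leq1$, where constants may now depend on $\tau$. Choose smooth functions $0\leq\zeta_l\leq1$, equal to $1$ on $N_{4^{-l-1}}$ and supported in $N_{4^{-l}}$, with $|\D^j\zeta_l|\leq C4^{jl}$ for $j\leq m$. Their derivatives of orders $1,\dots,m$ are bounded in $L^p$, and for different $l$ they are non-zero on disjoint sets. Hence
$$\zeta\equiv\frac1\ell\sum_{l=\ell+1}^{2\ell}\zeta_l\qquad\text{satisfies}\qquad\|\zeta\|_{m,p}^p\leq C\big(\ell^{1-p}+4^{-\ell mp}\big).$$
Fix $\ell$ so large that $\|\zeta b\|_{m,p}\leq\e_0/2$ and that $\zeta$ vanishes on at least half of $Q$. Then fix $\sigma$ so small that $\zeta=1$ on $Q\cap\supp\omega_i$ for every $i$. We set
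$$f\equiv f_0[(1-\zeta)b],\qquad w\equiv\frac{\mathbf 1_Q}{n|Q|}\sum_{i=1}^n\omega_i.$$
By \eqref{eq:perturb}, $f$ is a regular datum in $B_X(f_0,\e)$, with $f\leq f_0$ on $\{w>0\}$ and $f\geq M$ on at least half of $Q$.

Let $u$ be a solution of \eqref{eq:jac} of norm at most $k$. Hadamard's inequality gives $\sum_i|\p_iu|^s\geq f^{s/n}$ a.e. Thus, by \eqref{eq:persist} and \eqref{eq:M},
\[\int_\Omega|\D u|^s\,w\dd x\geq\frac1n\sum_{i=1}^n\fint_Q|\p_iu|^s\,\omega_i\dd x\geq\frac1n\fint_Qf^{s/n}\dd x-1>K.\qedhere\]
\end{proof}

It remains to assemble the pieces. We prove the Main Theorem in a slightly stronger form; part (i) of the version in the introduction then follows from Lemma \ref{lemma:inverse}.

\begin{thm}
Let $n\geq2$, $m\geq1$ and $1<p<n/m$.
\begin{enumerate}
\item The data for which \eqref{eq:inv} has a solution $v\in W^{m+1,p}(\Omega,\R^n)$ form a meagre subset of $X$.
\item If $p<\frac n{n-1}$, the data for which \eqref{eq:jac} has a solution $u\in W^{m+1,p}(\Omega,\R^n)$ form a meagre subset of $X$.
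\end{enumerate}
\end{thm}

\begin{proof}
The two sets are $\bigcup_kZ_k$ and $\bigcup_kY_k$. By Lemma \ref{lemma:closed}, it suffices to show that $Z_k$ and $Y_k$ have empty interior. If one of them has an interior point, then by density it contains a ball $B_X(f_0,2\e)$ centred at a regular datum.

(i) Suppose that $B_X(f_0,2\e)\subset Z_k$. Assume that $0\in\Omega$ and fix $0\leq\theta\in C_c^\infty(B_1)$ with $\int\theta=1$. Given $M>0$, let $b(x)\equiv M\theta(x/r)$ and $f\equiv f_0[b]$. Since $mp<n$, we can take $r$ so small that \eqref{eq:perturb} holds, $B_{4r}\Subset\Omega$ and $\int_{B_{3r}}f\leq|\Omega|/2$. Then $B_X(f,\e)\subset Z_k$. The constants below do not depend on $M$ or $r$.

We apply Proposition \ref{prop:weightedinv} with $\Phi(x)=|x|$ on $B_{4r}\setminus B_r$ and with $\chi$ supported in this annulus, constant and comparable to $r^{-n/p}$ on $B_{3r}\setminus B_{2r}$. Let $v$ be the resulting solution and $E\equiv\{2r<|v|<3r\}$. Outside $B_r$ we have $f\leq f_0$. Hence $|E|\leq Cr^n$ by \eqref{eq:inv}, and
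$$\int_E\big|\nabla|v|\big|^{(m+1)p}\dd y\leq Cr^n.$$
By H\"older's inequality, the function $\psi\equiv\min\{1,(3-|v|/r)^+\}$ satisfies $\|\nabla\psi\|_{L^1}\leq Cr^{n-1}$. By \eqref{eq:inv}, it vanishes on at least half of $\Omega$, and it equals $1$ on a set of measure at least $\int b=Mr^n$. The Sobolev--Poincar\'e inequality gives
$$(Mr^n)^{\frac{n-1}n}\leq\|\psi\|_{L^{n/(n-1)}}\leq C\|\nabla\psi\|_{L^1}\leq Cr^{n-1},$$
which is false for large $M$.

(ii) Suppose that $B_X(f_0,2\e)\subset Y_k$ and let $K\equiv C_*(k/\e)^p\max f_0$. Take $f$ and $w$ from Proposition \ref{prop:boundary} if $m=n-1$, and from Proposition \ref{prop:lines} if $m\leq n-2$. Then $B_X(f,\e)\subset Y_k$, and $f\leq\max f_0$ on $\{w>0\}$. Proposition \ref{prop:weighted} therefore provides a solution $u$ with $\|u\|_{m+1,p}\leq k$ and $\int_\Omega|\D u|^s\,w\dd x\leq K$. This contradicts \eqref{eq:large}.
\end{proof}

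\end{document}
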